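\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}

\title{Matroids over finite fields with no circuit exceeding a given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Gallai theorem bounds the number of edges of a graph with no long cycle.
We prove its sharp analogue for matroids over every finite field.
For $k\geq 3$, a simple $\F_q$-representable matroid of rank $r$ with no circuit of more than $k$ elements has at most $\frac{q^{k-1}-1}{(q-1)(k-1)}r$ elements, with equality exactly for direct sums of projective geometries of rank $k-1$.
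This replaces the bound $q^{\binom k2}r$ of Meshulam, Newman and Rabinovich.
The inequality holds more generally for all simple matroids with no $(q+2)$-point line as a minor.
\end{abstract}

\section{Introduction}

How dense can a structure be if all of its cycles are short?
For graphs the answer is due to Erd\H{o}s and Gallai~\cite{EG}: an $n$-vertex graph with no cycle longer than $k\geq 2$ has at most $\frac k2(n-1)$ edges.
The bound is attained by connected graphs in which every block is a clique on $k$ vertices.
In the language of matroids, a simple graphic matroid of rank $r$ with no circuit of more than $k$ elements has at most $\frac k2 r$ elements.
Direct sums of copies of the largest simple graphic matroid of rank $k-1$ are extremal.
McGuinness~\cite{McG} showed that the same bound holds for simple binary matroids with no Fano minor.

No such bound holds for all matroids, since the $n$-point line $U_{2,n}$ has rank two and all of its circuits have three elements.
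It is therefore natural to exclude a line as a minor.
This covers every finite field, because an $\F_q$-representable matroid has no $U_{2,q+2}$-minor.
Put
\[
\theta_\ell(s):=1+\ell+\dots+\ell^{s-1}.
\]
When the circuits are unrestricted, the basic result is the following.

\begin{theorem}[Kung~\cite{Kung}]\label{thm:Kung}
Let $\ell\geq 2$. A simple matroid of rank $r$ with no $U_{2,\ell+2}$-minor has at most $\theta_\ell(r)$ elements.
\end{theorem}

Forbidding long circuits makes the bound linear in $r$.
This follows from a theorem of Geelen and Whittle~\cite{GW} on excluded clique minors, with a coefficient that is doubly exponential in $k$.
A much smaller coefficient comes from a lemma of Seymour (see~\cite{DOO}), by which contracting a largest circuit of a connected matroid shortens the largest circuit.

\begin{theorem}[Meshulam, Newman and Rabinovich~\cite{MNR}]\label{thm:MNR}
A simple $\F_q$-representable matroid of rank $r$ whose largest circuit has $k$ elements has at most $q^{\binom k2}r$ elements.
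\end{theorem}

The same authors observed that projective geometries force the coefficient to be exponential in $k$.
They asked how tight their bounds are, with emphasis on an application to simplicial complexes.
To our knowledge, Theorem~\ref{thm:MNR} is the best coefficient in the literature for matroids over $\F_q$.
For binary matroids whose size is exponential in the rank, Frederickson and Michel~\cite{FM} found circuits of size linear in the rank by a counting argument.
We determine the optimal coefficient for every $q$ and every $k$.

Our proof follows the plan by which Gy\H{o}ri and Salia~\cite{GS} proved an Erd\H{o}s--Gallai theorem for linear triple systems.
They work in a class closed under the removal of vertices, so that a minimal counterexample has large minimum degree.
They then remove a longest cycle and play two facts against each other.
An outside vertex has no two consecutive neighbours on the cycle, apart from those supplied by the hyperedges of the cycle, and what remains has only short paths.
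A circuit of a matroid has no cyclic order, so the first fact has no direct meaning here.
We restore the order by replacing the cycle with a chain of flats that we call a ladder.
Claims~\ref{claim:degree}, \ref{claim:consecutive} and~\ref{claim:outside} are the counterparts of the minimum degree condition and of the two facts.
The way we count along a chain of flats is the one behind Theorem~\ref{thm:Kung}, and related configurations of long lines in successive contractions appear in~\cite{GW}.

We now fix the terminology, which otherwise follows Oxley~\cite{Oxley}.
A matroid $M$ has ground set $E(M)$, rank $r(M)$ and closure operator $\cl$.
A \emph{point} is a flat of rank one.
The \emph{density} of a matroid of positive rank is its number of points divided by its rank.
Every circuit $D$ of a contraction $M/X$ extends to a circuit $C$ of $M$ with $C\setminus X=D$.
In particular, taking minors does not increase the size of a largest circuit.

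For flats $F$ and $G$ we write $F\lessdot G$ if $F\subset G$ and $r(G)=r(F)+1$.
In this case we call $G\setminus F$ a \emph{class over} $F$.
The classes over $F$ are the parallel classes of the loopless matroid $M/F$, so they partition $E(M)\setminus F$.
If $F\lessdot G$, then every class $X$ over $G$ is a union of classes over $F$.
We say that $X$ \emph{splits} over $F$ if it contains at least two of them.
These classes and $G\setminus F$ are the points of a line of $M/F$.
Thus, if $M$ has no $U_{2,\ell+2}$-minor, then
\begin{equation}\label{eq:split}
\text{every class over $G$ is a union of at most $\ell$ classes over $F$.}
\end{equation}

A \emph{ladder} of length $s$ is a chain of flats $F_0\lessdot F_1\lessdot\dots\lessdot F_s$ such that, for $1\leq i\leq s-1$, at least three flats lie strictly between $F_{i-1}$ and $F_{i+1}$.
Equivalently, $F_{i+1}\setminus F_i$ splits over $F_{i-1}$ for each such $i$.
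The sets $F_i\setminus F_{i-1}$ are the \emph{rungs} of the ladder.

\section{Main results}

Our main result is an Erd\H{o}s--Gallai theorem for matroids with no long line as a minor.

\begin{theorem}\label{thm:EG}
Let $\ell\geq 2$ and $k\geq 3$ be integers.
Let $M$ be a simple matroid of rank $r$ with no $U_{2,\ell+2}$-minor and no circuit of more than $k$ elements. Then
\[
\abs{E(M)}\leq \frac{\ell^{k-1}-1}{(\ell-1)(k-1)}\,r .
\]
Equality holds if and only if every component of $M$ has rank $k-1$ and $\theta_\ell(k-1)$ elements.
\end{theorem}

The bound is sharp whenever $\ell=q$ is a prime power and $k-1$ divides $r$.
Indeed, $\PG(k-2,q)$ has rank $k-1$, so its circuits have at most $k$ elements, and we may take a direct sum of $\frac r{k-1}$ copies of it.
Among $\F_q$-representable matroids these direct sums are the only cases of equality.
Applying the bound to all restrictions and using the covering theorem of Edmonds~\cite{Edmonds}, we also see that $E(M)$ is a union of $\ceil{\theta_\ell(k-1)/(k-1)}$ independent sets.
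This is the parameter studied in~\cite{MNR}, and the value is attained by $\PG(k-2,q)$.

We deduce the inequality in Theorem~\ref{thm:EG} from a stronger statement.
It says that, far below the extremal density, the density is already achieved by a minor of rank less than $k$.

\begin{theorem}\label{thm:main}
Let $\ell\geq 2$ and $k\geq 3$ be integers.
Let $M$ be a simple matroid with no $U_{2,\ell+2}$-minor and no circuit of more than $k$ elements.
If the density of $M$ is greater than $\ell^{\floor{(2k-5)/3}}$, then $M$ has a simple minor which has a spanning circuit and is at least as dense as $M$.
\end{theorem}

Theorem~\ref{thm:main} also gives the optimal coefficient for large $k$ when $\ell$ is not a prime power.

\begin{corollary}\label{cor:lines}
Let $\ell\geq 2$, let $q$ be the largest prime power with $q\leq\ell$, and let $k$ be sufficiently large in terms of $\ell$.
A simple matroid of rank $r$ with no $U_{2,\ell+2}$-minor and no circuit of more than $k$ elements has at most $\frac{\theta_q(k-1)}{k-1}r$ elements.
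\end{corollary}

A binary matroid is \emph{Eulerian} if its ground set is a disjoint union of circuits.
Frederickson and Michel~\cite{FM} proved that $O(2^r/r)$ circuits suffice for such a partition when the matroid is simple and has rank $r$.
The geometry $\PG(r-1,2)$ needs at least $\frac{2^r-1}{r+1}$ circuits, and we match this asymptotically.

\begin{corollary}\label{cor:decomposition}
Every simple Eulerian binary matroid of rank $r$ can be partitioned into at most $\left(1+O\left(\frac{\log r}{r}\right)\right)\frac{2^r}{r}$ circuits.
\end{corollary}

\begin{remark}
A simple matroid with no circuit of more than two elements has no circuit at all, so it has exactly $r$ elements.
Hence Theorem~\ref{thm:EG} holds for $k=2$ as well.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first show that a circuit gains one element for each rung as it is lifted down a ladder.
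This claim is valid in every matroid.

\begin{claim}\label{claim:descent}
Let $F_0\lessdot\dots\lessdot F_p$ be a ladder in a matroid $N$, where $p\geq 1$.
Let $e\in F_1\setminus F_0$, and let $G$ be a flat containing $F_p$.
Let $D$ be a circuit of $N/G$, let $x\in D$, and suppose that the class $X$ of $x$ over $F_p$ splits over $F_{p-1}$.
Then $N/F_0$ has a circuit $C$ such that
\[
e\in C,\qquad \abs{C}\geq\abs{D}+p,\qquad C\setminus G=(D\setminus\{x\})\cup\{x'\}
\]
for some $x'\in X$ that is not in $D\setminus\{x\}$.
\end{claim}

\begin{proof}
Suppose first that $p=1$ and $G=F_1$.
The set $I:=D\setminus\{x\}$ is independent in $N/F_1$, so $\cl(F_0\cup I)$ does not contain $F_1$.
On the other hand, $\cl(F_0\cup X)$ contains $F_1$, because $X$ splits over $F_0$.
Hence there is an element $x'\in X\setminus\cl(F_0\cup I)$.
The set $I\cup\{x'\}$ is independent in $N/F_0$.
It is a circuit of $N/F_1$, since $x'$ is equal or parallel to $x$ there.
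As $F_1=\cl(F_0\cup\{e\})$, it follows that $I\cup\{x',e\}$ is a circuit of $N/F_0$.

In the general case, extend $D$ to a circuit $D'$ of $N/F_p$ with $D'\setminus G=D$.
Apply the case just proved to $F_{p-1}\lessdot F_p$, the circuit $D'$ and the element $x$.
This gives a circuit of $N/F_{p-1}$ with a new element in $F_p\setminus F_{p-1}$.
If $p\geq 2$, this rung splits over $F_{p-2}$, so we can repeat the step with the new element in the role of $x$.
We continue down the ladder, and choose $e$ as the new element in the last step.
Each of the $p$ steps increases the size by one, and only the first can change an element outside $G$.
\end{proof}

Now let $M$ be as in Theorem~\ref{thm:main}.
We replace $M$ by the simplification of a minor of largest density.
Thus $M$ is simple and no minor of $M$ is denser than $M$.
Write $E:=E(M)$ and $r:=r(M)$, and put
\[
\gamma:=\frac{\abs{E}}{r},\qquad t:=\floor{\frac{2k-2}{3}}.
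\]
Then
\begin{equation}\label{eq:t}
\gamma>\ell^{t-1}\geq 1\qquad\text{and}\qquad 3t\geq 2k-4 .
\end{equation}
The choice of $M$ gives the following minimum degree condition.

\begin{claim}\label{claim:degree}
If $F\lessdot G$ and no class over $G$ splits over $F$, then $\abs{G\setminus F}\geq\gamma$.
\end{claim}

\begin{proof}
Let $x\in G\setminus F$.
We show that no two elements $y,z$ outside $G\setminus F$ are parallel in $M/x$.
Suppose that they are, so that $\{x,y,z\}$ is a circuit of $M$.
If one of $y,z$ lies in $G$, then both do.
Then both lie in $F$, which forces $x\in F$, a contradiction.
Hence $y$ and $z$ lie outside $G$, and they belong to the same class $X$ over $G$.
Since $X$ does not split, $F\cup X$ is a flat.
It contains $y$ and $z$ but not $x$, again a contradiction.

Therefore $M/x$ has at least $\abs{E}-\abs{G\setminus F}$ points.
By the choice of $M$ it has at most $\gamma(r-1)=\abs{E}-\gamma$ points, and the claim follows.
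\end{proof}

Let
\[
\emptyset=F_0\lessdot F_1\lessdot\dots\lessdot F_s
\]
be a longest ladder of $M$ that starts at the empty flat.
It cannot be extended, so no class over $F_s$ splits over $F_{s-1}$.
By Claim~\ref{claim:degree}, its last rung has at least $\gamma>1$ elements.
Since $M$ is simple, this implies $s\geq 2$.

Two elements of the last rung form a circuit of $M/F_{s-1}$.
Applying Claim~\ref{claim:descent} to this circuit and the ladder $F_0\lessdot\dots\lessdot F_{s-1}$, we obtain a circuit of $M$ inside $F_s$ with at least $s+1$ elements.
As $F_s$ has rank $s$,
\begin{equation}\label{eq:spanning}
M|F_s\text{ has a spanning circuit, and }s\leq k-1 .
\end{equation}
It remains to prove that $\abs{F_s}\geq\gamma s$.

For $x\notin F_i$, let $X_i(x)$ be the class of $x$ over $F_i$.
Note that $X_0(x)=\{x\}$.
Define
\[
S(x):=\{i:\ 1\leq i\leq s,\ x\notin F_i,\ X_i(x)\text{ splits over }F_{i-1}\}.
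\]
This set plays the role of the neighbourhood of $x$ on the ladder.
Every class $X$ over $F_i$ contains an element $x$ with
\begin{equation}\label{eq:size}
\abs{X}\leq \ell^{\abs{S(x)\cap\{1,\dots,i\}}}.
\end{equation}
This follows by induction on $i$ from~\eqref{eq:split}, by passing to a largest class over $F_{i-1}$ contained in $X$.

Apply~\eqref{eq:size} to the last rung.
We get an element $x_0\in F_s\setminus F_{s-1}$ such that $m:=\abs{S(x_0)}$ satisfies
\begin{equation}\label{eq:m}
\ell^m\geq\abs{F_s\setminus F_{s-1}}\geq\gamma,\qquad\text{and hence}\qquad t\leq m\leq s-1 .
\end{equation}
Here we used~\eqref{eq:t} and $S(x_0)\subseteq\{1,\dots,s-1\}$.

An element outside $F_s$ with two consecutive neighbours could be inserted into the ladder.

\begin{claim}\label{claim:consecutive}
For every $y\in E\setminus F_s$, the set $S(y)$ does not contain $1$ and does not contain two consecutive integers.
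\end{claim}

\begin{proof}
Suppose otherwise.
Then there is an index $i$ with $0\leq i\leq s-1$ such that $i+1\in S(y)$, and either $i=0$ or $i\in S(y)$.
Put $G_j:=\cl(F_j\cup\{y\})=F_j\cup X_j(y)$.
We show that
\[
F_0\lessdot\dots\lessdot F_i\lessdot G_i\lessdot G_{i+1}\lessdot\dots\lessdot G_s
\]
is a ladder.
It has length $s+1$, which contradicts the choice of $s$.

If $j\in S(y)$, then at least three flats lie strictly between $F_{j-1}$ and $G_j$.
These are $F_j$ and the flats $F_{j-1}\cup Y$, where $Y$ is a class over $F_{j-1}$ contained in $X_j(y)$.
This gives the required condition for the pair $F_i,G_{i+1}$, and also for the pair $F_{i-1},G_i$ when $i\geq 1$.

Now let $i+1\leq j\leq s-1$.
There are three flats $H$ strictly between $F_{j-1}$ and $F_{j+1}$.
Since $y\notin F_{j+1}$, each of them satisfies $\cl(H\cup\{y\})\cap F_{j+1}=H$.
So the flats $\cl(H\cup\{y\})$ are distinct, and they lie strictly between $G_{j-1}$ and $G_{j+1}$.
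All other conditions concern only the original ladder.
\end{proof}

Next we show that the circuits of $M/F_s$ that are attached to $F_s$ must be short.

\begin{claim}\label{claim:outside}
If $D$ is a circuit of $M/F_s$ that is independent in $M$, then $\abs{D}+m+1\leq k$.
\end{claim}

\begin{proof}
Fix $v\in D$, and let $N$ be the restriction of $M/(D\setminus\{v\})$ to $F_s\cup\{v\}$.
Since $D\setminus\{v\}$ is independent in $M/F_s$, we have $N|F_s=M|F_s$.
The element $v$ is spanned by $F_s$ in $N$, and it is not a loop of $N$ because $D$ is independent in $M$.

It suffices to find a circuit of $N$ through $v$ with at least $m+2$ elements.
Indeed, such a circuit extends to a circuit $C$ of $M$ by adding elements of $D\setminus\{v\}$.
The set $C\setminus F_s$ is then a nonempty subset of $D$ that is dependent in $M/F_s$.
So it equals $D$, and $k\geq\abs{C}\geq\abs{D}+m+1$.

Let $F_i'$ be the closure of $F_i$ in $N$, which is either $F_i$ or $F_i\cup\{v\}$.
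Since $N|F_s=M|F_s$, the chain $\emptyset=F_0'\lessdot\dots\lessdot F_s'$ is a ladder in $N$.
For the same reason, the class of $x_0$ over $F_i'$ splits over $F_{i-1}'$ whenever $i\in S(x_0)$.
Let $p$ be the index with $v\in F_p'\setminus F_{p-1}'$, and choose $z\in F_s\setminus F_{s-1}$ with $z\neq x_0$.

If $p=s$, then $\{v,z\}$ is a circuit of $N/F_{s-1}'$.
Apply Claim~\ref{claim:descent} to this circuit and the ladder $F_0'\lessdot\dots\lessdot F_{s-1}'$, with $x=z$.
We get a circuit of $N$ through $v$ with at least $s+1$ elements, and $s+1\geq m+2$ by~\eqref{eq:m}.

Suppose that $p<s$.
Apply Claim~\ref{claim:descent} to the circuit $\{x_0,z\}$ of $N/F_{s-1}'$ and the ladder $F_{p-1}'\lessdot\dots\lessdot F_{s-1}'$, with $x=z$ and $e=v$.
We get a circuit $C_1$ of $N/F_{p-1}'$ that contains both $x_0$ and $v$, with
\[
\abs{C_1}\geq s-p+2 .
\]
At most $s-p$ members of $S(x_0)$ are greater than or equal to $p$.
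If $S(x_0)$ has no other members, then $\abs{C_1}\geq m+2$, and we extend $C_1$ to a circuit of $N$.

Otherwise, let $i$ be the largest member of $S(x_0)$ that is less than $p$.
Then $m\leq i+s-p$.
Apply Claim~\ref{claim:descent} to $C_1$ and the ladder $F_0'\lessdot\dots\lessdot F_i'$, with $G=F_{p-1}'$ and $x=x_0$.
The resulting circuit of $N$ contains $v$ and has at least $s-p+2+i\geq m+2$ elements.
\end{proof}

We now combine the last three claims.

\begin{claim}\label{claim:simple}
The matroid $M/F_s$ is simple.
\end{claim}

\begin{proof}
Suppose that some class over $F_s$ has at least two elements.
Choose $y\in E\setminus F_s$ for which $b:=\abs{S(y)}$ is largest.
By~\eqref{eq:size}, every class over $F_s$ has at most $\ell^b$ elements, so $b\geq 1$.

Let $H_0\lessdot H_1\lessdot\dots\lessdot H_j$ be a longest ladder with $H_0=F_s$ and $H_1=F_s\cup X_s(y)$.
It cannot be extended, so its last rung has at least $\gamma$ elements by Claim~\ref{claim:degree}.
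By~\eqref{eq:split}, this rung is a union of at most $\ell^{j-1}$ classes over $F_s$.
Hence $\ell^{b+j-1}\geq\gamma>\ell^{t-1}$, that is,
\begin{equation}\label{eq:bj}
b+j-1\geq t .
\end{equation}

The matroid $M/F_s$ has a circuit $D$ through $y$ with $\abs{D}\geq j+1$.
If $j=1$, take $y$ and another element of $X_s(y)$.
If $j\geq 2$, two elements of $H_j\setminus H_{j-1}$ form a circuit of $M/H_{j-1}$, and we apply Claim~\ref{claim:descent} to the ladder $H_0\lessdot\dots\lessdot H_{j-1}$ with $e=y$.

Let $p:=\max S(y)$.
By Claim~\ref{claim:consecutive} we have $p\geq 2b$.
Apply Claim~\ref{claim:descent} to $D$ and the ladder $F_0\lessdot\dots\lessdot F_p$, with $G=F_s$ and $x=y$.
This gives a circuit $C$ of $M$, and so
\begin{equation}\label{eq:first}
k\geq\abs{C}\geq\abs{D}+p\geq j+1+2b .
\end{equation}

The set $C\setminus F_s$ is obtained from $D$ by replacing $y$ with an element of $X_s(y)$, possibly $y$ itself.
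It is therefore a circuit of $M/F_s$ of size $\abs{D}$.
It is also a proper subset of $C$, so it is independent in $M$.
Claim~\ref{claim:outside} and~\eqref{eq:m} now give
\begin{equation}\label{eq:second}
k\geq\abs{D}+m+1\geq j+t+2 .
\end{equation}
Adding~\eqref{eq:first} and~\eqref{eq:second} and using~\eqref{eq:bj}, we obtain
\[
2k\geq 2(b+j-1)+t+5\geq 3t+5 ,
\]
which contradicts~\eqref{eq:t}.
\end{proof}

By Claim~\ref{claim:simple}, the matroid $M/F_s$ has $\abs{E}-\abs{F_s}$ points.
By the choice of $M$, this number is at most $\gamma(r-s)$.
Hence
\begin{equation}\label{eq:dense}
\abs{F_s}\geq\gamma s .
\end{equation}
In view of~\eqref{eq:spanning}, the restriction $M|F_s$ is the required minor.
This proves Theorem~\ref{thm:main}. \qed

\section{Proofs of Theorem~\ref{thm:EG} and the corollaries}

Throughout this section we use that $\theta_\ell(s)/s$, the average of $1,\ell,\dots,\ell^{s-1}$, is strictly increasing in~$s$.

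\begin{proof}[Proof of Theorem~\ref{thm:EG}]
Put $\gamma_0:=\theta_\ell(k-1)/(k-1)$ and $u:=\floor{(2k-5)/3}$.
We first check that
\begin{equation}\label{eq:threshold}
\gamma_0>\ell^u .
\end{equation}
For $k=3$ this reads $(\ell+1)/2>1$.
Let $k\geq 4$, so that $u\geq 1$, and put $a:=k-1-u=\ceil{(k+2)/3}$.
Since $2^a\geq 3a-2\geq k$, we have
\[
\frac{\theta_\ell(k-1)}{\ell^u}>1+\ell+\dots+\ell^{a-1}\geq 2^a-1\geq k-1 ,
\]
which is~\eqref{eq:threshold}.

Suppose that $M$ has density greater than $\gamma_0$.
By Theorem~\ref{thm:main}, it has a simple minor with a spanning circuit and with density greater than $\gamma_0$.
The rank $s$ of this minor is at most $k-1$.
By Theorem~\ref{thm:Kung} its density is at most $\theta_\ell(s)/s\leq\gamma_0$, a contradiction.
This proves the inequality.

Equality clearly holds if every component has rank $k-1$ and $\theta_\ell(k-1)$ elements.
Conversely, if equality holds for $M$, then it holds for every component.
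So we may assume that $M$ is connected and has density $\gamma_0$.
By the inequality, no minor of $M$ is denser than $M$.
Together with~\eqref{eq:threshold}, this shows that Section~\ref{sec:main} applies to $M$ itself, with $\gamma=\gamma_0$.
We use the notation of that section.

By~\eqref{eq:split}, the $i$th rung of the ladder has at most $\ell^{i-1}$ elements.
So~\eqref{eq:spanning} and~\eqref{eq:dense} force $s=k-1$ and $\abs{F_i\setminus F_{i-1}}=\ell^{i-1}$ for every $i$.
In particular, $m\geq k-2$ by~\eqref{eq:m}.
Every circuit of $M/F_s$ has at least two elements, so by Claim~\ref{claim:outside} none of them is independent in $M$.
Hence $M/F_s=M\setminus F_s$, which means that $F_s$ is a union of components of $M$.
As $M$ is connected, $E(M)=F_s$.
Thus $M$ has rank $k-1$ and $\theta_\ell(k-1)$ elements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lines}]
Geelen and Nelson~\cite{GN} proved that, if $s$ is sufficiently large in terms of $\ell$, then a simple matroid of rank $s$ with no $U_{2,\ell+2}$-minor has at most $\theta_q(s)$ elements.

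We have $q>\ell^{2/3}$.
For $\ell\geq 8$ this follows from $q>\ell/2$.
For $\ell\leq 7$ we have $q=\ell$, except that $q=5$ when $\ell=6$.
Hence $\gamma_1:=\theta_q(k-1)/(k-1)$ exceeds $\ell^{\floor{(2k-5)/3}}$ when $k$ is large.

If a matroid as in the statement has density greater than $\gamma_1$, then Theorem~\ref{thm:main} gives a simple minor of rank $s\leq k-1$ with density greater than $\gamma_1$.
Theorem~\ref{thm:Kung} gives $\theta_\ell(s)>\gamma_1$, so $s$ is large when $k$ is large.
The theorem of Geelen and Nelson then bounds the density of this minor by $\theta_q(s)/s\leq\gamma_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decomposition}]
We may assume that $r$ is large.
A binary matroid is Eulerian exactly when the vectors representing it sum to zero.
So it stays Eulerian when a circuit is deleted, and we may repeatedly delete a largest circuit until nothing is left.

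Suppose that more than $2^r/r^2$ elements remain and that the largest remaining circuit has $k$ elements.
Theorem~\ref{thm:EG} gives $2^r/r^2<2^kr$, so $k>r-3\log_2 r$.
The matroid has fewer than $2^r$ elements, so the total number of deleted circuits is at most
\[
\frac{2^r}{r-3\log_2 r}+\frac{2^r}{r^2}=\left(1+O\left(\frac{\log r}{r}\right)\right)\frac{2^r}{r}.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:EG} determines the optimal coefficient of $r$ over every finite field, but equality requires $k-1$ to divide $r$.
We have not determined the exact maximum for the other ranks.

The extremal matroids are disconnected when $r>k-1$.
For graphs, Kopylov~\cite{Kopylov} solved the corresponding problem under the assumption of $2$-connectivity, and one may ask for its analogue over $\F_q$.
For $k\geq 4$, put $a:=\floor{k/2}-1$.
In $\PG(r-1,q)$, take a flat $A$ of rank $a$ together with $r-a$ classes over $A$ that are independent in the contraction by $A$.
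For $r>a$ this is a connected matroid of rank $r$ with $\theta_q(a)+q^a(r-a)$ elements.
A circuit that meets $p$ of these classes has at least $2p$ elements and at most $a+p+1$ elements, so it has at most $2a+2\leq k$ elements.
We expect that $q^{\floor{k/2}-1}r+O_{q,k}(1)$ is the correct maximum for connected simple $\F_q$-representable matroids, but we have not proved this.

\end{document}
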